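\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\numCover}{\mathrm{numCover}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}

\begin{document}

\title{A short proof of the connectivity bounds for Vietoris--Rips complexes of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Bush, and Virk proved that if the Vietoris--Rips complex $\vr{S^n}{\pi-\delta}$ has connectivity $k-1$, then $\cov_{S^n}(2k+2)\le\delta<2\cdot\cov_{\RP^n}(k)$, where $\cov$ denotes the covering radius.
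We give a short, self-contained proof.
For the first inequality, we pass repeatedly to the link of a single vertex, which lowers the dimension by one at the cost of two balls.
No nerve theorem, homology, or special triangulation is needed.
For the second, we label the points of the sphere by signed basis vectors and apply the Borsuk--Ulam theorem.
\end{abstract}

\keywords{Vietoris--Rips complexes, spheres, homotopy connectivity, covering radii}

\maketitle

\section{Introduction}

\subsection*{Overview of the main result}
We reprove the main theorem of Adams, Bush, and Virk~\cite{ABV}.
Give $S^n$ its geodesic metric of diameter $\pi$, and give $\RP^n$ the quotient metric.
For a metric space $X$ and a scale $r>0$, the simplices of the \emph{Vietoris--Rips complex} $\vr{X}{r}$ are the finite subsets of $X$ of diameter less than $r$.
We write $\conn(T)$ for the largest $j$ such that the space $T$ is $j$-connected.
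The \emph{covering radius} $\cov_X(k)$ is the infimum of the radii for which $X$ is a union of $k$ closed balls.

\begin{theorem}[Adams, Bush, and Virk]
\label{thm:main}
Let $n\ge1$ and $0<\delta<\pi$.
If $\conn(\vr{S^n}{\pi-\delta})=k-1$, then
\[\cov_{S^n}(2k+2)\le\delta<2\cdot\cov_{\RP^n}(k).\]
\end{theorem}

The condition $\delta<\pi$ says only that the scale is positive, as is also required in~\cite{ABV}.

The first inequality asks us to turn a hole in the complex into a covering of the sphere.
The points not adjacent to a vertex $v$ form the closed $\delta$-ball about $-v$.
Removing this ball leaves a cone, which has no holes.
Now put the removed points back one at a time.
If the point $x$ creates a hole of dimension $k$, then the link of $x$ has a hole of lower dimension.
By induction, $2k$ balls cover the vertices of this link, and the two balls about $-v$ and $-x$ cover everything else.

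The two corollaries in~\cite{ABV} follow as well.
Let $\numCover_X(\delta)$ be the least size of a covering of $X$ by closed $\delta$-balls.

\begin{corollary}
\label{cor:number}
If $n\ge1$ and $0<\delta<\pi$, then
\[\tfrac12\numCover_{S^n}(\delta)-2\le\conn(\vr{S^n}{\pi-\delta})\le\numCover_{\RP^n}(\tfrac\delta2)-2.\]
\end{corollary}

\begin{corollary}
\label{cor:types}
If $n\ge1$ and $0<\varepsilon<\pi$, then the complexes $\vr{S^n}{r}$ with $\pi-\varepsilon<r<\pi$ represent infinitely many homotopy types.
\end{corollary}

\subsection*{Why is this proof simpler?}
There are three savings.

\emph{First, it needs no nerve theorem.}
The proof in~\cite{ABV} quotes a connectivity theorem for its first inequality.
The shortest earlier proof of that input known to us is Kahle's~\cite{Kahle}.
It estimates the connectivity of all multiple intersections of vertex stars and of their nerve, and then invokes Bj\"orner's nerve theorem.
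We examine one link and use one elementary fact about attaching a cone, which we prove.

\emph{Second, it works directly on the sphere.}
The induction runs over arbitrary subsets of $S^n$ and outputs the covering itself.
There is no translation into conic complexes or domination numbers, and no finite approximation of the sphere.

\emph{Third, labels replace distance functions.}
For the second inequality, \cite{ABV} builds an odd map from piecewise defined distance functions.
One must check that the pieces agree and that the map avoids the origin.
We only assign a signed basis vector to each vertex.
This also handles the borderline case $\delta=2\cdot\cov_{\RP^n}(k)$, where those distance functions have a common zero (Section~\ref{ssec:circle}).

\subsection*{Outline}
Section~\ref{sec:related} reviews the earlier proofs and credits the ideas that we borrow.
Section~\ref{sec:notation} fixes notation and states the textbook facts that we use.
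The entire proof is in Section~\ref{sec:proof}.
Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:conclusion} poses a question.

\section{Related Work}
\label{sec:related}

\subsection{Vietoris--Rips complexes of spheres}
Hausmann~\cite{Hausmann} showed that $\vr{S^n}{r}\simeq S^n$ for small $r$, and Adamaszek and Adams~\cite{AA} determined $\vr{S^1}{r}$ at every scale.
Theorem~\ref{thm:main} applies in all dimensions and at all scales below $\pi$.
For recent work on the coindex of these complexes and on their critical scales, see Lim, M\'emoli, and Wang~\cite{LMW} and M\'emoli and Wang~\cite{MW}.

\subsection{Common neighbors and nerves}
A clique complex is $k$-connected if any $2k+2$ of its vertices have a common neighbor.
In homological form this goes back to Meshulam~\cite{Meshulam01}; see also Aharoni and Haxell~\cite{AH} and Chudnovsky~\cite{Chudnovsky}.
Kahle~\cite[Theorem~3.1]{Kahle} derives the homotopical statement from the nerve theorem in~\cite{Bjorner}.
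Barmak's appendix to~\cite{Farber} extends it beyond clique complexes, and this is the version quoted in~\cite{ABV}.
Claim~\ref{claim:lower} below is the same bound, restated for subsets of a sphere.

\subsection{Links and deletions}
Meshulam~\cite{Meshulam03} introduced a second approach, which changes a finite graph one edge at a time.
Its homotopical version, proved by Adamaszek and Barmak~\cite{AB} and extended by Taylan~\cite{Taylan}, combines the Mayer--Vietoris sequence with the theorems of van Kampen and Hurewicz.

The closest precedent for our induction is due to Dochtermann and Engstr\"om~\cite{DE}, who follow Ziegler~\cite{Ziegler}; see also Engstr\"om and Nor\'en~\cite{EN}.
To show that skeleta of independence complexes of finite graphs of bounded degree are vertex decomposable, they delete the neighbors of a fixed vertex one at a time and study the links.
That scheme is theirs, and Lemma~\ref{lem:cone} is a case of the standard gluing lemma~\cite[Lemma~10.3]{Bjorner}.
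Our contribution is to apply the scheme to a single minimal counterexample in the sphere, where it produces the covering directly.

\subsection{Borsuk--Ulam theorems}
The idea of bounding the topology by a covering of $\RP^n$ is due to Adams, Bush, and Frick~\cite[Theorem~3]{ABF}.
We keep their strategy, as~\cite{ABV} does, and change only the odd map.
Our labels are those of Tucker's lemma, and the construction over hemispheres is the usual one; see~\cite{Matousek} for both.
Discontinuous functions on the vertices are also used to induce continuous maps on Vietoris--Rips complexes in~\cite{GH}.

\section{Notation and conventions}
\label{sec:notation}

Fix $n\ge1$ and $0<\delta<\pi$.
For $Y\subseteq S^n$ and $x\in S^n$, write
\[K(Y)=\vr{Y}{\pi-\delta}\qquad\text{and}\qquad D(x)=\{y\in S^n : d(x,y)\ge\pi-\delta\}.\]
Since $d(x,y)+d(-x,y)=\pi$, \emph{the set $D(x)$ is the closed ball of radius $\delta$ centered at $-x$}.

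Simplicial complexes carry their usual CW topology, and $x*L$ is the cone over $L$ with apex $x$.
The cone over the empty complex is a point.
A space $T$ is \emph{$k$-connected}, for $k\ge-1$, if it is nonempty and every map $S^j\to T$ with $0\le j\le k$ is nullhomotopic.
The antipodal map acts simplicially on $K(S^n)$, and a map $f$ is \emph{odd} if $f(-p)=-f(p)$ for all $p$.

We use the following textbook facts, and nothing from Section~\ref{sec:related}.
\begin{enumerate}
\item[(a)] A map from $S^j$ to a simplicial complex has image in a finite subcomplex, and is homotopic to a map into the $j$-skeleton~\cite[Proposition~A.1 and Theorem~4.8]{Hatcher}.
\item[(b)] Let $A$ be a subcomplex of a CW complex $X$ of dimension at most $k$.
Every map from $A$ to a $(k-1)$-connected space extends over $X$, one cell at a time~\cite[Lemma~4.7]{Hatcher}.
Applied to $X\times[0,1]$, this shows that two maps from $X$ to a contractible space that agree on $A$ are homotopic relative to $A$.
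\item[(c)] (Borsuk--Ulam) Every continuous odd map $S^k\to\R^k$ has a zero~\cite[Theorem~2.1.1]{Matousek}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Each inequality comes from one claim.

\begin{claim}
\label{claim:lower}
Let $Y\subseteq S^n$ and $k\ge-1$.
If $K(Y)$ is not $k$-connected, then $Y$ is covered by at most $2k+2$ closed balls of radius $\delta$ in $S^n$.
\end{claim}

\begin{claim}
\label{claim:upper}
Let $k\ge1$.
If $K(S^n)$ is $(k-1)$-connected, then $\delta<2\cdot\cov_{\RP^n}(k)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis, $K(S^n)$ is $(k-1)$-connected but not $k$-connected.
Any two points of $S^n$ are joined by a chain of arbitrarily short steps, so $K(S^n)$ is connected and $k\ge1$.
Apply Claim~\ref{claim:lower} with $Y=S^n$ for the first inequality, and Claim~\ref{claim:upper} for the second.
\end{proof}

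\subsection{Lower bound on connectivity: Proving Claim~\ref{claim:lower}}

We begin with the fact about cones.

\begin{lemma}
\label{lem:cone}
Let $k\ge0$, let $L\subseteq M$ be simplicial complexes, and let $x$ be a new vertex.
If $M$ is $k$-connected and $L$ is $(k-1)$-connected, then $M\cup(x*L)$ is $k$-connected.
\end{lemma}

\begin{proof}
Let $A$ be the $(k-1)$-skeleton of $L$.
By (a), any map $S^j\to M\cup(x*L)$ with $j\le k$ can be deformed into $M\cup(x*A)$.
By (b), the inclusion $A\to L$ extends to a map $h\colon x*A\to L$.
As $x*L$ is contractible, the inclusion $x*A\to x*L$ is homotopic to $h$ relative to $A$.
This homotopy, extended by the identity on $M$, moves our sphere into $M$, where it contracts.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:lower}]
We induct on $k$.
There is nothing to prove if $Y$ is empty, which includes the case $k=-1$.
So let $k\ge0$, pick $v\in Y$, and put $C=Y\setminus D(v)$.
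Then $K(C)$ is a cone with apex $v$.

Some map $S^j\to K(Y)$ with $j\le k$ is not nullhomotopic, and its image lies in a finite subcomplex.
Hence there is a finite set $F\subseteq Y\setminus C$ for which $K(C\cup F)$ is not $k$-connected.
Choose $F$ as small as possible.
It is nonempty, because $K(C)$ is contractible.
Pick $x\in F$, and put $Y'=(C\cup F)\setminus\{x\}$ and $Z=Y'\setminus D(x)$.
Then
\[K(C\cup F)=K(Y')\cup\bigl(x*K(Z)\bigr).\]
The complex $K(Y')$ is $k$-connected by minimality, so Lemma~\ref{lem:cone} shows that $K(Z)$ is not $(k-1)$-connected.
By induction, at most $2k$ closed $\delta$-balls cover $Z$.
Two more cover the rest of $Y$, since
\[Y\subseteq C\cup D(v)\subseteq Z\cup D(x)\cup D(v).\qedhere\]
\end{proof}

\subsection{Upper bound on connectivity: Proving Claim~\ref{claim:upper}}

\begin{proof}[Proof of Claim~\ref{claim:upper}]
Let $\rho=\cov_{\RP^n}(k)$.
This is the infimum of the continuous function $\max_{y\in S^n}\min_i d(y,\{x_i,-x_i\})$ of $(x_1,\dots,x_k)\in(S^n)^k$, so by compactness it is attained at some $x_1,\dots,x_k$.
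From each antipodal pair in $S^n$, choose a member $y$ and an index $i$ with $d(y,x_i)\le\rho$.
Set $f(y)=e_i$ and $f(-y)=-e_i$, where $e_1,\dots,e_k$ is the standard basis of $\R^k$.
Extending linearly over simplices gives a continuous odd map $f\colon K(S^n)\to\R^k$.

There is also a continuous odd map $g\colon S^k\to K(S^n)$.
Indeed, send $S^0$ to a pair of antipodal vertices.
An odd map on $S^j$ with $j\le k-1$ is nullhomotopic, so it extends over the upper hemisphere of $S^{j+1}$, and $g(-p)=-g(p)$ defines it on the lower one.

By (c), the map $f\circ g$ has a zero.
A convex combination of signed basis vectors can vanish only if two of them are opposite.
So some simplex has vertices $y,y'$ with $f(y)=e_i$ and $f(y')=-e_i$.
Therefore
\[\pi\le d(x_i,y)+d(y,y')+d(y',-x_i)<\rho+(\pi-\delta)+\rho,\]
which says that $\delta<2\rho$.
\end{proof}

\subsection{Proof of corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
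Let $c=\conn(K(S^n))$ and $m=\numCover_{\RP^n}(\frac\delta2)$.
Then $2\cdot\cov_{\RP^n}(m)\le\delta$, so Claim~\ref{claim:upper} gives $c\le m-2$.
In particular $c$ is finite, and Claim~\ref{claim:lower} with $k=c+1$ gives $\numCover_{S^n}(\delta)\le2c+4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
By Corollary~\ref{cor:number}, the homotopy invariant $\conn(\vr{S^n}{r})$ is finite for each $r<\pi$ and unbounded as $r\to\pi$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The case of a cross-polytope}
\label{ssec:cross}
Let $0\le k\le n$ and $\delta<\frac\pi4$, and take $Y=\{\pm e_1,\dots,\pm e_{k+1}\}\subseteq S^n$.
Then $K(Y)$ is the boundary of a cross-polytope, hence a $k$-sphere.
A ball of radius $\delta$ contains at most one point of $Y$, so the number $2k+2$ in Claim~\ref{claim:lower} cannot be reduced.
Here each step of the induction removes one antipodal pair.

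\subsection{The case $n=1$}
\label{ssec:circle}
We have $\cov_{\RP^1}(k)=\frac{\pi}{2k}$.
For odd $k$ and $\frac{\pi}{k+2}\le\delta<\frac\pi k$, the complex $K(S^1)$ is homotopy equivalent to $S^k$ by~\cite{AA}.
Thus Claim~\ref{claim:upper} is sharp for these $k$.

Consider the borderline value $\delta=\frac\pi3$ for $k=3$.
The points $\pm x_1,\pm x_2,\pm x_3$ form a regular hexagon, and the midpoint $y$ between two consecutive ones lies in none of the open balls of radius $\frac\delta2$ about them.
The odd map in the July 2024 version of~\cite{ABV} measures distances to the complements of the closed balls, so all of its coordinates vanish at $y$ and it cannot be normalized.
In our proof $y$ is labeled like any other vertex, and the borderline value needs no separate treatment.

\section{Conclusion}
\label{sec:conclusion}

The proof of Claim~\ref{claim:lower} uses the sphere only to recognize $D(x)$ as a ball.
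Word for word, it shows that if $X$ is a nonempty metric space and $\vr{X}{r}$ is not $k$-connected, then some $2k+2$ open balls of radius $r$ in $X$ have no common point.
By Section~\ref{ssec:cross}, a smaller number of balls for the whole sphere would require a property that its subsets do not share.

\begin{question}
If $\conn(\vr{S^n}{\pi-\delta})=k-1$, must $\cov_{S^n}(k+2)\le\delta$?
For $n=1$ this is true and sharp by~\cite{AA}, since $\cov_{S^1}(k+2)=\frac{\pi}{k+2}$.
\end{question}

\end{document}
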